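# Full spark harmonic frames beyond prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev, Cahill and Mixon proved that, for a prime power $N$, a set of rows of the $N\times N$ Fourier matrix is full spark exactly when it is uniformly distributed over the divisors of $N$. We extend this criterion to orders with arbitrarily many prime factors. It holds for all sets of size $M\le p$, where $p$ is the least prime factor of $N$, provided the other prime factors exceed an explicit function of $M$ alone. It fails at $M=p+2$. For every $N$, we reduce the nonvanishing of all minors in $M$ given rows to a divisor of $N$ bounded in terms of $M$. We also prove an exact criterion for generic row sets of any size, and determine the orders for which uniform distribution always suffices.

## 1. Introduction

Let $N\ge2$, $\omega_N=e^{-2\pi i/N}$ and $F_N=(\omega_N^{mk})_{m,k\in\mathbb Z_N}$. Let $\mathcal M\subseteq\mathbb Z_N$ have $M$ elements. We say that $\mathcal M$

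- is *full spark* if every $M\times M$ minor of $F_N$ with row set $\mathcal M$ is nonzero (the empty set counts as full spark);
- is *balanced mod $d$*, for $d\mid N$, if each class mod $d$ contains $\lfloor M/d\rfloor$ or $\lceil M/d\rceil$ of its elements;
- is *uniformly distributed* if it is balanced modulo every divisor of $N$;
- has *unit differences* if $m-m'$ is coprime to $N$ for all distinct $m,m'\in\mathcal M$.

### Previous results

Chebotarëv's theorem says that every set is full spark when $N$ is prime. Its best known extension is the following.

**Theorem ACM** ([1, Theorem 9]; see also Osgood, Siripuram and Wu [2]). *Every full spark set is uniformly distributed. If $N$ is a prime power, the converse holds.*

The converse fails for $N=10$, and [1] leaves general $N$ open. The results I know for other orders restrict either the rows or the columns.

- Arithmetic progressions with unit step are full spark [1]. Achanta et al. [3] treat intervals with one index deleted, using vanishing sums of roots of unity.
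- For various square-free $N$, all *principal* minors, and some closely related minors, are nonzero. This is due to Loukaki [4], to Caragea, Lee, Malikiosis and Pfander [5], and in 2026 to Gu, Zhou and Wang [6] and Wang and Zhang [7]. These results tie the columns to the rows, so they do not give full spark.

### New results

For $M\ge2$ put
$$C_M=\exp\big(M^{4M+16}\big).$$

**Theorem A.** *Let $p$ be the least prime factor of $N$, and let $2\le M\le p$. Suppose that every other prime factor of $N$ exceeds $C_M$. For every $M$-element set $\mathcal M\subseteq\mathbb Z_N$, the following are equivalent:*

1. *$\mathcal M$ is full spark;*
2. *$\mathcal M$ is uniformly distributed;*
3. *$\mathcal M$ has unit differences;*
4. *every minor of $F_N$, of any size, with rows in $\mathcal M$ is nonzero.*

The threshold depends only on the number of rows. The number of prime factors, their exponents and their relative sizes are unrestricted.

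Theorem A follows from a result valid for all $N$. For $d\mid N$, let $\mathrm{Ch}(\mathcal M,d)$ be the statement that every square submatrix of $(\omega_d^{mu})_{m\in\mathcal M,\,u\in\mathbb Z_d}$ is invertible.

**Theorem B.** *For each $M\ge2$ there is a positive integer $Q_M$, with no prime factor above $C_M$, such that for every $N$ and every $M$-element set $\mathcal M\subseteq\mathbb Z_N$,*
$$\mathrm{Ch}(\mathcal M,N)\iff \mathcal M\text{ has unit differences and }\mathrm{Ch}\big(\mathcal M,\gcd(N,Q_M)\big).$$

The next result allows $M>p$. Let $\mathcal D_M$ be the finite set of nonzero polynomials in $\mathbb Z[x_1,\dots,x_M]$ that are determinants of order at most $M$ with entries of the form $x_i-x_j$, where $i=j$ is allowed. For $n\mid N$, call $\mathcal M=\{m_1,\dots,m_M\}$ *generic mod $n$* if $\Delta(m_1,\dots,m_M)$ is coprime to $n$ for all $\Delta\in\mathcal D_M$.

If $\mathcal M$ is balanced mod $d$, let $R_d(\mathcal M)\subseteq\mathbb Z_d$ be the set of classes that contain $\lfloor M/d\rfloor+1$ of its elements.

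**Theorem C.** *Let $N=dn$, where $\gcd(d,n)=1$ and every prime factor of $n$ exceeds $M!$. An $M$-element set $\mathcal M$ that is generic mod $n$ is full spark if and only if it is balanced mod $d$ and $R_d(\mathcal M)$ is full spark in $\mathbb Z_d$. The "only if" direction holds for every $N$, every $d\mid N$ and every $\mathcal M$.*

**Corollary D.** *Let $2\le M\le N$ and let $p$ be any prime. Among the uniformly distributed $M$-element subsets of $\mathbb Z_N$, the proportion that are not full spark is at most*
$$2M^{2M^2+1}\sum_{q\mid N,\ q\text{ prime},\ q\ne p}\frac1q .$$

The converse in Theorem ACM is the case of an empty sum. Our last theorem shows the limits of the criterion.

**Theorem E.**

(a) *Suppose that $N$ is not a prime power and $6\nmid N$. Let $p$ be its least prime factor. Then some uniformly distributed set of size $p+2$ is not full spark.*

(b) *Every uniformly distributed subset of $\mathbb Z_N$ is full spark if and only if $N$ is a prime power or $N=6$.*

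Thus the range $M\le p$ for the equivalence of (1) and (2) in Theorem A can be extended by at most one. I do not decide the case $M=p+1$, nor whether the hypothesis involving $C_M$ can be dropped. A characterization for all $N$ and all $\mathcal M$ remains open.

### Quoted tools

Besides Theorem ACM and textbook results, we use three theorems.

**Mann's theorem** [8]. Suppose that $\sum_{i=1}^Lc_i\xi_i=0$, where $c_i\in\mathbb Q\setminus\{0\}$ and the $\xi_i$ are roots of unity, and that no nonempty proper subsum vanishes. Then the order of each $\xi_i/\xi_j$ divides the product of the primes up to $L$.

**The arithmetic Nullstellensatz** [9, Theorem 1]. Let $f_1,\dots,f_s$ be integer polynomials in $\nu$ variables with no common complex zero. Suppose they have degree at most $\delta$ and coefficients in $\{0,\pm1\}$. Then the ideal they generate over $\mathbb Z$ contains an integer $a\neq0$ with
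$$\log|a|\le4\nu(\nu+1)\,\delta^\nu\big(\log s+(\nu+7)\,\delta\log(\nu+1)\big).$$

**The matroid partition theorem** [10]. Consider matroids with rank functions $\rho_t$ on a finite set $E$. There is a partition of $E$ into sets $I_t$, with $I_t$ independent in the $t$-th matroid, if and only if $\sum_t\rho_t(X)\ge|X|$ for all $X\subseteq E$.

## 2. A rearrangement lemma in the plane

Our strategy is to isolate a group of terms in the expansion of a minor that cannot cancel against the others. A similar strategy appears in Arsovski's proof of Snevily's conjecture [11].

For real numbers, the rearrangement inequality isolates one of the sums $\sum a_ib_{\sigma(i)}$. We need a complex version. The convex hull of these complex sums has recently been studied for point-set alignment [12]. I claim no priority for the lemma itself, and prove it in full.

**Lemma 1.** *Let $a_1,\dots,a_M\in\mathbb C$ be distinct. Let $\Omega$ be the set of vectors obtained by permuting the entries of some $b\in\mathbb C^M$. For all $s\in\mathbb C$ outside finitely many real lines, the function $\beta\mapsto\operatorname{Re}\big(s\sum_ia_i\beta_i\big)$ has a unique maximizer on $\Omega$.*

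*Proof.* Put $S(\beta)=\sum a_i\beta_i$. Take $s\neq0$ such that $\operatorname{Re}(sw)\ne0$ for every nonzero difference $w=S(\beta)-S(\beta')$. Replacing $a_i$ by $sa_i$, assume $s=1$. Suppose there are distinct maximizers $\beta,\beta'$, and choose them to differ in as few positions as possible.

*Step 1: a cycle.* Draw an arc $\beta_i\to\beta_i'$ whenever $\beta_i\ne\beta'_i$. Every value has equal in-degree and out-degree, so there is a simple directed cycle. After relabelling, there are distinct $v_1,\dots,v_r$, with $r\ge2$, such that $\beta_i=v_i$ and $\beta'_i=v_{i+1}$ for $1\le i\le r$. From now on, indices are taken mod $r$. Put
$$w=\sum_{i=1}^ra_i(v_{i+1}-v_i)=-\sum_{j=1}^rv_j(a_j-a_{j-1}).$$
Exchanging the first $r$ entries of $\beta$ and $\beta'$ gives elements of $\Omega$ with sums $S(\beta)+w$ and $S(\beta')-w$. Hence $\operatorname{Re}w=0$, and so $w=0$ by the choice of $s$. If $r=2$, then $w=(a_1-a_2)(v_2-v_1)\ne0$. Thus $r\ge3$.

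*Step 2: a simple polygon.* Both $i\mapsto i$ and $i\mapsto i+1$ are optimal for the $r\times r$ assignment problem with weights $\operatorname{Re}(a_iv_j)$. By linear programming duality, there are reals $u_i,h_j$ with $\operatorname{Re}(a_iv_j)+h_j\le u_i$, and with equality for $j=i,i+1$. Define
$$\ell_j(z)=\operatorname{Re}(zv_j)+h_j,\qquad U_j=\{z:\ell_j(z)\ge\ell_l(z)\text{ for all }l\}.$$
These closed convex cells cover the plane. Since the $v_j$ are distinct, the interior $U_j^\circ$ is the set where $\ell_j$ is strictly largest. We have $a_i\in U_i\cap U_{i+1}$.

The point $a_i$ lies in no other cell. Indeed, suppose $a_i\in U_j$ with $j\ne i,i+1$. Consider the assignment
$$j\mapsto j+1,\quad\dots,\quad i-1\mapsto i,\quad i\mapsto j,$$
with all other indices fixed. It uses only pairs at which the dual inequality is an equality, so it is optimal. It fixes $i+1$, so it gives a second maximizer differing from $\beta$ in fewer than $r$ positions. This contradicts minimality.

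It follows that, for $l\ne j$, the function $\ell_j-\ell_l$ is nonnegative at both ends of the segment $e_j=[a_{j-1},a_j]$. It is positive at one end at least, because $r\ge3$. So the open segment lies in $U_j^\circ$. The open segments are therefore pairwise disjoint, and none contains any $a_i$. Hence $a_1a_2\cdots a_r$ is a simple closed polygon. Let $D$ be its interior.

*Step 3: flux.* The gradient of $\ell_j$ is $\bar v_j$. Apply the divergence theorem to this constant field on the polygonal region $D\cap U_j^\circ$.

Up to finitely many points, the boundary of this region is the disjoint union of $e_j$ and the walls $D\cap U_j\cap U_l$, $l\neq j$. Here we use that three convex sets with nonempty disjoint interiors cannot share a segment. On the wall with $U_l$, the outward unit normal is $(\bar v_l-\bar v_j)/|v_l-v_j|$. The flux through $e_j$ is $\pm\operatorname{Im}\big(v_j(a_j-a_{j-1})\big)$, where the sign depends only on the orientation of the polygon. Summing over $j$ gives
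$$|\operatorname{Im}w|=\sum_{j<l}|v_j-v_l|\cdot\operatorname{length}(D\cap U_j\cap U_l).$$

The connected open set $D$ meets both $U_1^\circ$ and $U_2^\circ$, and no finite set disconnects it. So some wall is infinite. That wall is a relatively open subset of an interval on a line, so it has positive length. Hence $\operatorname{Im}w\ne0$, contradicting $w=0$. ∎

## 3. From the plane to $\mathbb Z_N$

Fix $M\ge2$. For $\sigma\in\mathfrak S_M$, write $b\sigma=(b_{\sigma(1)},\dots,b_{\sigma(M)})$. The *Young subgroup* of a partition of $\{1,\dots,M\}$ consists of the permutations that preserve each part.

**Lemma 2.** *Let $F$ be a field of characteristic $0$ or greater than $C_M$. Let $a_1,\dots,a_M\in F$ be distinct, let $b\in F^M$, and let $G$ be a Young subgroup. There is $\sigma\in G$ such that, for $\tau\in G$,*
$$\sum a_ib_{\tau(i)}=\sum a_ib_{\sigma(i)}\quad\Longrightarrow\quad b\tau=b\sigma.$$

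*Proof.* Let $c_1,\dots,c_r$ be the distinct entries of $b$. Write $b_i=c_{\lambda_0(i)}$, and let $\Lambda=\{\lambda_0\circ\sigma:\sigma\in G\}$. If the lemma fails, then every $\lambda\in\Lambda$ has a partner $\lambda'\in\Lambda\setminus\{\lambda\}$ giving the same sum. So the polynomials
$$\sum_ix_i\big(y_{\lambda(i)}-y_{\lambda'(i)}\big)\quad(\lambda\in\Lambda),\qquad 1-z\prod_{i<j\le M}(x_i-x_j)\prod_{i<j\le r}(y_i-y_j)$$
have a common zero over $F$.

They have no common zero over $\mathbb C$. At such a zero, the $x_i$ would be distinct, and so would the $y_j$. Apply Lemma 1 to each part of the partition, with one common $s$. This gives a unique $\lambda\in\Lambda$ maximizing $\operatorname{Re}\big(s\sum x_iy_{\lambda(i)}\big)$, and that $\lambda$ has no partner.

There are at most $M!+1$ polynomials, in at most $2M+1$ variables. They have degree at most $M^2$ and coefficients in $\{0,\pm1\}$. By the arithmetic Nullstellensatz, their ideal contains an integer $a\ne0$ with
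$$\log|a|\le30M^2\cdot M^{4M+2}\,(M^2+6M^4)\le210M^{4M+8}<\log C_M.$$
The common zero over $F$ forces $a=0$ in $F$. This contradicts the assumption on the characteristic. ∎

Let $P$ be the product of all primes up to $C_M$. Put
$$V=\prod_{i<j}(x_i-x_j),\qquad\mathcal R=\mathbb Z[x_1,\dots,x_M,1/(PV)].$$
For an $\mathcal R$-module $W$ and $b\in W^M$, set $S_\sigma(b)=\sum x_ib_{\sigma(i)}$. Call $\sigma$ *isolated* for $b$ if $S_\tau(b)=S_\sigma(b)$ implies $b\tau=b\sigma$.

**Lemma 3.** *If $W$ is a finitely generated $\mathcal R$-module, then every $b\in W^M$ has an isolated permutation.*

*Proof.* First let $W$ have finite length. We use induction on the length, the case $W=0$ being trivial.

Choose a simple submodule $W'\cong\mathcal R/\mathfrak m$. The field $\mathcal R/\mathfrak m$ and the images of the $x_i$ satisfy the hypotheses of Lemma 2, because $PV$ is invertible. Let $\bar b$ be the image of $b$ in $(W/W')^M$. By induction, after reordering $b$, the identity is isolated for $\bar b$.

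Let $G$ be the Young subgroup $\{\tau:\bar b\tau=\bar b\}$. Write $b_i=b_i'+b_i''$, where $b_i'$ depends only on $\bar b_i$ and $b_i''\in W'$. Choose $\sigma\in G$ by applying Lemma 2 to $b''$.

Suppose $S_\tau(b)=S_\sigma(b)$. Reducing mod $W'$ gives $S_\tau(\bar b)=S_{\rm id}(\bar b)$, so $\tau\in G$. Then $b'\tau=b'\sigma$, so $S_\tau(b'')=S_\sigma(b'')$. Hence $b''\tau=b''\sigma$, and therefore $b\tau=b\sigma$.

Now let $W$ be finitely generated. For each nonzero difference $w=b_j-b_l$, choose a maximal ideal $\mathfrak m\supseteq\operatorname{Ann}(w)$. By Krull's intersection theorem, $w$ has nonzero image in $W/\mathfrak m^tW$ for some $t$. This quotient has finite length. Map $W$ to the direct sum of these finitely many quotients. Distinct entries of $b$ remain distinct, so a permutation isolated for the image of $b$ is isolated for $b$. ∎

**Proposition 4.** *There is an integer $A_M=P^e$, with $e\ge1$ depending only on $M$, with the following property. Let $N$ be arbitrary, let $m_1,\dots,m_M\in\mathbb Z_N$ have unit differences, and let $b\in\mathbb Z_N^M$. Then the entries of $b$ can be reordered so that, for all $\tau\in\mathfrak S_M$,*
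$$\sum m_ib_{\tau(i)}=\sum m_ib_i\quad\Longrightarrow\quad A_M\,(b_{\tau(i)}-b_i)=0\ \text{ for all }i.$$

*Proof.* For each equivalence relation $\sim$ on $\mathfrak S_M$, let $W_\sim$ be the $\mathcal R$-module with generators $y_1,\dots,y_M$ and relations $S_\sigma(y)=S_\tau(y)$ for $\sigma\sim\tau$. Whenever $y_j=y_l$ in $W_\sim$, clearing denominators gives a polynomial identity
$$(PV)^e(y_j-y_l)=\sum_{\sigma\sim\tau}g_{\sigma,\tau}(x)\big(S_\sigma(y)-S_\tau(y)\big),\qquad g_{\sigma,\tau}\in\mathbb Z[x].\tag{1}$$
There are finitely many triples $(\sim,j,l)$, so one exponent $e\ge1$ works for all of them.

Given $m$ and $b$, declare $\sigma\sim\tau$ when $\sum m_ib_{\sigma(i)}=\sum m_ib_{\tau(i)}$. By Lemma 3, some $\sigma$ is isolated for $y$ in $W_\sim$. If $\tau\sim\sigma$, then $y_{\tau(i)}=y_{\sigma(i)}$ in $W_\sim$ for all $i$. Substitute $x=m$ and $y=b$ in the corresponding identities (1). The right sides vanish and $V(m)$ is a unit, so $P^e(b_{\tau(i)}-b_{\sigma(i)})=0$. Now replace $b$ by $b\sigma$. ∎

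## 4. Proofs of Theorems A and B

**Proof of Theorem B.** Put $Q_M=\prod_{r=2}^MA_r^{\,r}$. Its prime factors are at most $C_M$. Let $d=\gcd(N,Q_M)$.

Suppose $\mathrm{Ch}(\mathcal M,N)$ holds. Restricting to the columns in $(N/d)\mathbb Z_N$ gives $\mathrm{Ch}(\mathcal M,d)$. If a prime $q\mid N$ divided a difference $m-m'$, the minor with rows $m,m'$ and columns $0,N/q$ would vanish. So $\mathcal M$ has unit differences.

Conversely, suppose $\mathcal M$ has unit differences and some minor vanishes. Let its rows be $m_1,\dots,m_r\in\mathcal M$ and its columns be $k_1,\dots,k_r$, so $2\le r\le M$. Then
$$\sum_{\tau\in\mathfrak S_r}\operatorname{sgn}(\tau)\,\omega_N^{E(\tau)}=0,\qquad E(\tau)=\sum_im_ik_{\tau(i)}.\tag{2}$$
We show that $\mathrm{Ch}(\mathcal M,d)$ fails.

Write $A=A_r$. Let $\Pi_t$ be the partition of $\{1,\dots,r\}$ according to the value of $A^tk_j\in\mathbb Z_N$. These partitions become coarser as $t$ grows, so $\Pi_t=\Pi_{t+1}$ for some $1\le t\le r$. Apply Proposition 4 to $b_j=A^tk_j$, and reorder the columns accordingly. Put
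$$G=\{\tau:A^tE(\tau)=A^tE(\mathrm{id})\}.$$
By the proposition, every $\tau\in G$ preserves each part of $\Pi_{t+1}=\Pi_t$. Conversely, every permutation preserving each part of $\Pi_t$ lies in $G$. So $G$ is the Young subgroup of $\Pi_t$.

Split (2) into minimal vanishing subsums. Every prime up to $r!$ divides $A$, so Mann's theorem shows that $A^tE(\tau)$ is constant on each subsum. Hence the terms with $\tau\in G$ sum to zero:
$$0=\sum_{\tau\in G}\operatorname{sgn}(\tau)\,\omega_N^{E(\tau)}=\prod_{I\in\Pi_t}\det\big(\omega_N^{m_ik_j}\big)_{i,j\in I}.$$

Take a part $I$ whose determinant vanishes. For $j,l\in I$ we have $Q_M(k_j-k_l)=0$, since $A^t\mid Q_M$. So for some $k$ we can write $k_j=k+(N/d)u_j$ for $j\in I$, with distinct $u_j\in\mathbb Z_d$. Dividing row $i$ by $\omega_N^{m_ik}$ gives $\det(\omega_d^{m_iu_j})_{i,j\in I}=0$. ∎

**Proof of Theorem A.** The implication (4)⇒(1) is trivial, and (1)⇒(2) is part of Theorem ACM.

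Every prime $q\mid N$ is at least $M$, so a set balanced mod $q$ has distinct residues mod $q$. This gives (2)⇒(3).

Assume (3). The number $d=\gcd(N,Q_M)$ is a power of $p$. If $d=1$, then $\mathrm{Ch}(\mathcal M,d)$ is trivial. Otherwise, every subset of $\mathcal M$ has distinct residues mod $p$, so it reduces injectively to a uniformly distributed subset of $\mathbb Z_d$. Theorem ACM then gives $\mathrm{Ch}(\mathcal M,d)$. In both cases Theorem B gives (4). ∎

## 5. Proofs of Theorem C and Corollary D

Write $\mathcal M=\{m_1,\dots,m_M\}$ and $M=\kappa d+r$ with $0\le r<d$. If $\mathcal M$ is balanced mod $d$, then $R=R_d(\mathcal M)$ has $r$ elements.

**Necessity in Theorem C.** Let $\mathcal M$ be full spark and let $d\mid N$. By Theorem ACM, $\mathcal M$ is balanced mod $d$. Suppose $R$ is not full spark. Then $r\ge1$, and there is an $r$-element set $B\subseteq\mathbb Z_d$ such that $(\omega_d^{ab})_{a\in R,b\in B}$ is singular.

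Consider the columns $t+(N/d)b$, where either $0\le t<\kappa$ and $b\in\mathbb Z_d$, or $t=\kappa$ and $b\in B$. These $M$ columns are distinct because $\kappa<N/d$. Their entries are $\omega_N^{mt}\omega_d^{mb}$.

Restrict to the $(\kappa+1)r$ rows whose residues lie in $R$. For each $t<\kappa$ the corresponding columns have rank at most $r$, and for $t=\kappa$ they have rank less than $r$. So these rows are linearly dependent, a contradiction. ∎

For sufficiency we need a partition lemma. Its proof uses the Dyson transform from additive number theory.

**Lemma 5.** *Suppose $\mathcal M$ is balanced mod $d$ and $R$ is full spark in $\mathbb Z_d$. Let $\zeta$ be a primitive $d$-th root of unity, and let $B_0,\dots,B_s\subseteq\mathbb Z_d$ have total size $M$. Then $\{1,\dots,M\}$ can be partitioned into sets $I_t$ such that each matrix $(\zeta^{m_ib})_{i\in I_t,b\in B_t}$ is square and invertible.*

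*Proof.* Fix $X\subseteq\{1,\dots,M\}$, and let $\rho(B)$ be the rank of $(\zeta^{m_ib})_{i\in X,b\in B}$. It suffices to show that $\sum_t\rho(B_t)\ge|X|$. The matroid partition theorem then gives matrices with independent rows. They are square because $|I_t|\le|B_t|$ and both sides sum to $M$.

The function $\rho$ is submodular. It is also translation invariant, since translating $B$ only rescales rows.

Suppose two of the sets, say $B$ and $B'$ with $|B|\ge|B'|$, are nonempty and proper. Translate $B'$ so that $B'\not\subseteq B$, and replace the pair by $B\cup B'$ and $B\cap B'$. This preserves $\sum|B_t|$, does not increase $\sum\rho(B_t)$, and strictly increases $\sum|B_t|^2$. So the process stops. Apart from empty sets, we are left with $\kappa$ copies of $\mathbb Z_d$ and one set $B$ of size $r$.

Let $Y=\{m_i\bmod d:i\in X\}$. Then $\rho(\mathbb Z_d)=|Y|$. Changing the primitive root only permutes the columns of $F_d$, so the full spark of $R$ gives $\rho(B)\ge|Y\cap R|$. Hence the original sum is at least $\kappa|Y|+|Y\cap R|\ge|X|$. ∎

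**Sufficiency in Theorem C.** Suppose the minor with rows $\mathcal M$ and distinct columns $k_1,\dots,k_M$ vanishes. Write $\omega_N=\zeta\eta$, where $\zeta$ has order $d$ and $\eta$ has order $n$. With $E$ as in (2), declare $\sigma\sim\tau$ when $E(\sigma)\equiv E(\tau)\pmod n$.

No prime up to $M!$ divides $n$. So, by Mann's theorem, each minimal vanishing subsum of the determinant expansion lies within one equivalence class. As $\eta^{E(\sigma)}$ is constant on classes,
$$\sum_{\sigma\in\Gamma}\operatorname{sgn}(\sigma)\,\zeta^{E(\sigma)}=0\qquad\text{for every class }\Gamma.\tag{3}$$

Over $K=\mathbb Q(x_1,\dots,x_M)$, consider the linear system in $y\in K^M$
$$\sum_j\big(x_{\sigma^{-1}(j)}-x_{\tau^{-1}(j)}\big)\,y_j=0\qquad(\sigma\sim\tau).\tag{4}$$
These equations hold mod $n$ at $(x,y)=(m,k)$.

Suppose $j\ne l$ and every solution of (4) has $y_j=y_l$. By Cramer's rule, $\Delta(x)(y_j-y_l)$ is a $\mathbb Z[x]$-linear combination of the left sides of (4), for some nonzero minor $\Delta$ of the coefficient matrix. This $\Delta$ lies in $\mathcal D_M$. Substituting $(m,k)$ and using genericity gives $k_j\equiv k_l\pmod n$.

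A vector space over the infinite field $K$ is not a finite union of proper subspaces. So (4) has a solution $y$ with $y_j\ne y_l$ whenever $k_j\not\equiv k_l\pmod n$. In particular, the $y_j$ are distinct on each set $J_b=\{j:k_j\equiv b\pmod d\}$.

By (4), the sum $\sum_ix_iy_{\sigma(i)}$ is constant on each class. So (3) gives the identity of formal power series in $T$
$$\det\big(\zeta^{m_ik_j}\exp(Tx_iy_j)\big)_{i,j}=0.$$

We pass to a confluent limit, a device also used in [1] and [5]. Within each $J_b$, replace the columns by their successive divided differences at the nodes $y_j$. The new columns have entries
$$T^t\big(\zeta^{m_ib}x_i^t/t!+O(T)\big),\qquad0\le t<|J_b|.$$
Dividing out the powers of $T$ and setting $T=0$ gives
$$\det\big(\zeta^{m_ib}x_i^t\big)_{i,\,(b,t)}=0.$$

Put $B_t=\{b:|J_b|>t\}$, and take the partition $(I_t)$ from Lemma 5. By Laplace expansion, the coefficient of $\prod_t\prod_{i\in I_t}x_i^t$ in the last determinant is
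$$\pm\prod_t\det(\zeta^{m_ib})_{i\in I_t,\,b\in B_t}\ne0.$$
This is a contradiction. ∎

**Proof of Corollary D.** Write $N=dn$, where $d$ is a power of $p$ and $p\nmid n$. We may assume that the bound is less than $1$. Then every prime $q\mid n$ exceeds $2M^{2M^2+1}>2^MM!$.

An $M$-tuple therefore lists a uniformly distributed $M$-element set exactly when it is balanced modulo every divisor of $d$ and its entries are distinct modulo every prime $q\mid n$. Choose such a tuple uniformly at random. By the Chinese remainder theorem, its reduction mod $q$ is uniform among the tuples in $\mathbb F_q^M$ with distinct entries.

We have $|\mathcal D_M|\le\sum_{j=1}^MM^{2j^2}\le2M^{2M^2}$. Each $\Delta\in\mathcal D_M$ has degree at most $M$. Its coefficients have absolute value at most $2^MM!$, so it is nonzero mod $q$. By the Schwartz–Zippel lemma, the proportion of $\mathbb F_q^M$ on which some $\Delta$ vanishes is at most $2M^{2M^2+1}/q$. All tuples with a repeated entry lie in this bad set, so discarding them does not increase the proportion. Summing over $q$, the probability of not being generic mod $n$ is at most the stated bound.

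Finally, let $d'\mid d$. In each class mod $d'$, the number of elements of $\mathcal M$ exceeds the number of elements of $R$ by exactly $\kappa d/d'$. So $R$ is uniformly distributed in $\mathbb Z_d$, and it is full spark by Theorem ACM. By Theorem C, every generic uniformly distributed set is full spark. ∎

## 6. Proof of Theorem E

**(a)** Write $N=dn$ with $d=p^a$, $p\nmid n$ and $n>1$. Since $6\nmid N$, every prime $q\mid n$ satisfies $q\ge\max(5,p+2)$. So we can choose $m_0,\dots,m_{p+1}$ that are distinct modulo every such $q$ and satisfy
$$m_i\equiv i\pmod d,\qquad(m_0,m_p,m_1,m_{p+1})\equiv(1,-1,2,-2)\pmod n.$$
These elements are consecutive modulo each divisor of $d$, and distinct modulo every other divisor of $N$. So they form a uniformly distributed set.

Take the $p+2$ columns $(N/p)\mathbb Z_N\cup\{d,-d\}$. The difference of rows $m_0$ and $m_p$ is a multiple of $(0,\dots,0,1,-1)$. So is the difference of rows $m_1$ and $m_{p+1}$. Hence the minor vanishes.

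**(b)** Prime powers are covered by Theorem ACM.

In $\mathbb Z_6$, a uniformly distributed pair has difference $\pm1$. A uniformly distributed triple contains a pair $x,x+2$, and the conditions mod $2$ and mod $3$ force its third element to be $x+1$. Complementation preserves uniform distribution. So every uniformly distributed subset of $\mathbb Z_6$ is a cyclic interval, and it is full spark by the Vandermonde determinant.

By (a), it remains to give a counterexample when $6\mid N$ and $N>6$. We use a set of the type studied in [3]. Since $\varphi(N)>2$, there is an $M$ coprime to $N$ with $3\le M\le N-3$. Let
$$\mathcal M=\{0,1,\dots,M\}\setminus\{M-1\}.$$
For a divisor $d>1$ of $N$, let $r\ge1$ be the remainder of $M$ mod $d$. The interval $\{0,\dots,M\}$ is balanced mod $d$, and its fullest classes are $0,\dots,r$. We deleted an element of the class $r-1$, so $\mathcal M$ is still balanced mod $d$.

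For any $z_1,\dots,z_M$,
$$\det(z_j^m)_{m\in\mathcal M,\,j}=(z_1+\dots+z_M)\prod_{i<j}(z_j-z_i).$$
Take the three cube roots of unity, together with $(M-3)/2$ antipodal pairs of $N$-th roots of unity that are not sixth roots of unity. This is possible because $M$ is odd and $M-3\le N-6$. These $M$ distinct roots sum to zero, so $\mathcal M$ is not full spark. ∎
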